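\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}

\newcommand{\flb}{\overline{\mathbb F}_\ell}
\newcommand{\zlb}{\overline{\mathbb Z}_\ell}
\newcommand{\qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\scusp}{\mathrm{scusp}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\rl}{\mathbf r_\ell}
\newcommand{\GB}{\mathsf G}
\newcommand{\II}{\mathsf I}
\newcommand{\KK}{\mathsf K}

\title[Blocks of finite length $\ell$-modular representations]
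{A short proof of the block decomposition for finite length
$\ell$-modular representations of $\GL_m(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{22E50}
\keywords{Block, extension, reduction mod $\ell$, supercuspidal support, type}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field of
residue characteristic $p$, and let $\ell\neq p$ be a prime. We give a short
determination of the blocks of the category of finite length smooth
$\flb$-representations of $\GL_m(D)$. One adjunction carries an extension
between cuspidal representations of any level to a finite group, so we need
neither a reduction to level zero nor the decomposition of the category of all
smooth representations. The proof also shows that the description of these
blocks given by Drevon and S\'echerre has to be corrected: it fails for
$\GL_2(D)$ when $D$ is the quaternion algebra over $\mathbb Q_2$ and $\ell=5$.
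We prove the corrected statement for all $m$, $D$ and $\ell$, and recover
theirs in every case where it holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field of residue characteristic $p$. The
blocks, or indecomposable direct summands, of the category of smooth complex
representations of a reductive group over $F$ are indexed by inertial classes
\cite{Be}. Those of the subcategory of finite length representations are
indexed by cuspidal supports. Over $\flb$, where $\ell\neq p$, a cuspidal
representation can be a subquotient of a properly induced one, and the complex
arguments no longer apply.

\subsection{}
Let $G=\GL_m(D)$, where $D$ is a central division $F$-algebra, and let $\nu$ be
the absolute value of the reduced norm. M\'inguez and S\'echerre proved that an
irreducible $\flb$-representation $\pi$ of $G$ has a unique supercuspidal
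support $\scusp(\pi)$ \cite{MSc}. They also attached to each cuspidal
representation $\rho$ an integer $s(\rho)\geqslant1$ and a power $q(\rho)$ of
$p$ (see \S\ref{types}). S\'echerre and Stevens found the blocks of the category
of all smooth $\flb$-representations of $G$ \cite{SS}.

The category $\rep(G)$ of finite length smooth $\flb$-representations was
studied by Drevon and S\'echerre \cite{DS}. If
$\scusp(\pi)=\rho_1+\dots+\rho_t$, let $B_0(\pi)$ be the set of irreducible
representations with a supercuspidal support of the form
\[
\rho_1\nu^{j_1}+\dots+\rho_t\nu^{j_t},\qquad
\text{where $j_i=0$ unless $\ell$ divides $q(\rho_i)-1$.}
\]
Their main theorem \cite[Th\'eor\`emes 1.3, 6.2]{DS} asserts that these sets
index the blocks of $\rep(G)$. Call two irreducible representations
\emph{adjacent} if both occur in the reduction mod $\ell$ of one integral
irreducible $\qlb$-representation. They also assert that $B_0(\pi)$ is the set
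of representations adjacent to $\pi$ \cite[Proposition 1.2]{DS}.

These assertions are false in general. In Section \ref{secex} we exhibit an
indecomposable representation with constituents $\pi$ and $\pi\nu$, although
$\pi\nu\notin B_0(\pi)$, and we show that adjacency is not transitive. (The
corrigendum \cite{DSc} addresses a different point, the use of projective
envelopes in \cite[Section 4]{DS}.)

\subsection{}
Here is the corrected statement. The \emph{cycle} of a supercuspidal
representation $\rho$ is the formal sum of the distinct classes among the
$\rho\nu^{s(\rho)i}$, $i\in\ZZ$. Its length is the order of $q(\rho)$ mod
$\ell$. Two supercuspidal supports are \emph{linked} if they can be written
\begin{equation}\label{linked}
\mathfrak t+C_1+\dots+C_w
\quad\text{and}\quad
\mathfrak t+C_1\nu^{j_1}+\dots+C_w\nu^{j_w},
\end{equation}
where $\mathfrak t$ is a possibly empty sum of supercuspidal representations,
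$w\geqslant0$, the $C_i$ are cycles and the $j_i$ are integers. This is an
equivalence relation (\S\ref{additive}). Irreducible representations are linked
if their supercuspidal supports are. For a set $B$ of irreducible
representations, let $\rep(G,B)$ consist of the objects of $\rep(G)$ with all
their constituents in $B$.

\begin{theo}\label{main}
The decomposition of $\rep(G)$ into blocks is
\[
\rep(G)=\bigoplus_B\rep(G,B),
\]
where $B$ runs over the linkage classes. Moreover, linkage is the equivalence
relation generated by adjacency.
\end{theo}

One obtains $B_0(\pi)$ by allowing only cycles of length $1$ in \eqref{linked}.
The theorem therefore contains the statement of \cite{DS} wherever that
statement is true:

\begin{coro}\label{compare}
The set $B_0(\pi)$ is the set of irreducible objects of a block if and only if
every cycle of length $>1$ contained in $\scusp(\pi)$ is invariant under $\nu$.
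In that case $B_0(\pi)$ is also the set of representations adjacent to $\pi$.
\end{coro}

The condition holds, for instance, if $D=F$ or if $\pi$ is supercuspidal.

\subsection{}
The heart of the problem is the case of two cuspidal representations. In
\cite{DS} they are first placed in one inertial class by means of \cite{SS}.
Level zero is then treated with the help of the numerical results of
\cite{MSj}. Positive level is reduced to level zero through Chinello's
equivalence of categories \cite{Ch}, which has to be shown to respect
cuspidality and unramified twists.

We use none of these results. Type theory provides a group
$\Gamma=\GL_r(k)\rtimes\ZZ$, with $k$ finite, and a pair of adjoint exact
functors between representations of $\Gamma$ and of $G$. By adjunction alone, a
non-split extension of cuspidal representations of $G$ gives a non-split
extension for $\Gamma$ (Section \ref{seccusp}). A single computation on
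$\Gamma$ then both limits the possible extensions and produces all the
$\ell$-adic representations we need (Section \ref{secfin}). The general case
follows by splitting a Jacquet module (Section \ref{secgen}).

Besides the general theory, we quote the classification of cuspidal
representations and the uniqueness of supercuspidal support, for $G$ and for
$\GL_r(k)$. They are stated below as Facts. None of them concerns extensions,
and \cite{DS} relies on them too.

\subsection{}
Several ideas are borrowed. The combination of Brauer reciprocity, genericity
and Clifford theory in Section \ref{secfin} comes from the level zero argument
of \cite[Section 4]{DS}, and the generic twist in Lemma \ref{products} is also
taken from \cite{DS}. The functor $\KK$ is that of \cite{SZ,MSt}, with the
action of a uniformizer retained. Reductions of cuspidal representations were
computed in \cite{MSt,MSj}; we reprove the part we use. The reduction to the
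cuspidal case is a variant of the one given for $\GL_n(F)$ by Emerton and Helm
\cite[Theorem 3.2.13]{EH}. Lemma \ref{lattice} is \cite[Lemme 3.5]{DS}; we
prove it directly, by a choice of lattice in the tradition of Ribet \cite{Ri}
and \cite[Lemma 2.2.6]{EH}.

\section{Notation}

\subsection{}
Representations are smooth. Their coefficients are in $\flb$, or in $\qlb$ when
we call them \emph{$\ell$-adic}. A \emph{constituent} is an irreducible
subquotient. Cuspidal representations are irreducible by convention. We write
$(a,b)$ for the greatest common divisor of two integers, and $G_m$ for
$\GL_m(D)$.

\subsection{}
For a parabolic subgroup $P$, we write $V\mapsto V_P$ for the normalized
Jacquet functor and $i_P$ for its right adjoint. Induction from a standard
parabolic subgroup is also written $\pi_1\times\dots\times\pi_t$. Both functors
are exact and preserve finite length. An integral $\ell$-adic representation
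$\Pi$ of finite length has a reduction $\rl(\Pi)$: this is the
semisimplification of $\Lambda\otimes\flb$ for any stable $\zlb$-lattice
$\Lambda$. Reduction commutes with parabolic induction. For these generalities
see \cite[Chapter II]{Vi} or \cite[Sections 1, 2]{MSc}.

\section{Preliminaries}

\subsection{}
We begin with supercuspidal supports.

\begin{fact}[{\cite[Th\'eor\`emes 8.16, 6.14 and Proposition 6.4]{MSc}}]
\label{factsc}\leavevmode
\begin{enumerate}
\item An irreducible representation $\pi$ of $G$ is a constituent of a product
$\rho_1\times\dots\times\rho_t$ of supercuspidal representations, and the sum
$\scusp(\pi)=\rho_1+\dots+\rho_t$ is unique.
\item Every cycle is the supercuspidal support of a cuspidal representation.
The supercuspidal support of a cuspidal representation which is not
supercuspidal is a multiple of a cycle.
\end{enumerate}
\end{fact}

The constituents of a product do not depend on the order of the factors. By
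(1), those of $\alpha_1\times\alpha_2$, for $\alpha_1,\alpha_2$ irreducible,
have support $\scusp(\alpha_1)+\scusp(\alpha_2)$. By (1) and the geometric
lemma, if $P$ is maximal, each constituent $\alpha_1\otimes\alpha_2$ of $\pi_P$
satisfies
\begin{equation}\label{geom}
\scusp(\alpha_1)+\scusp(\alpha_2)=\scusp(\pi).
\end{equation}

\subsection{}\label{additive}
In the free abelian group on the supercuspidal representations of all the
$G_m$, let $N$ be the subgroup generated by the $C-C\nu$, where $C$ is a cycle.
Two supports are linked if and only if their difference lies in $N$. Indeed, an
element of $N$ is a combination of cycles whose coefficients sum to zero on
each $\nu$-orbit of cycles. It can thus be written
$\sum C_i-\sum C_i\nu^{j_i}$ with no cycle occurring in both sums. Distinct
cycles are disjoint, so these sums are its positive and negative parts, which
gives \eqref{linked}. Hence \emph{linkage is an equivalence relation compatible
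with addition of supports}.

\subsection{}
The next two lemmas will serve, respectively, to separate irreducible
representations and to connect them. Write $V(B)$ for the largest
subrepresentation of $V$ with all its constituents in $B$.

\begin{lemm}\label{devissage}
Suppose the irreducible representations of $G$ are partitioned into sets $B$ so
that every extension between members of different sets splits. Then
$V=\bigoplus_BV(B)$ for all $V$ in $\rep(G)$.
\end{lemm}

\begin{proof}
Let $\pi=V/V'$ be an irreducible quotient, lying in $B$. By induction on the
length, $V'=V'(B)\oplus W$ with $W=\bigoplus_{B'\neq B}V'(B')$. We have
$\Ext^1_G(\pi,W)=0$, so the extension $V/V'(B)$ of $\pi$ by $W$ splits. Thus
$W$ has a complement in $V$, whose constituents lie in $B$.
\end{proof}

\begin{lemm}\label{lattice}
Two adjacent representations are constituents of one indecomposable object of
$\rep(G)$.
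\end{lemm}

\begin{proof}
Let $\pi,\pi'$ occur in $\rl(\Pi)$, with $\Pi$ irreducible. Choose an open
pro-$p$ subgroup $K$ with $\pi^K\neq0$. As $\alpha$ runs over the distinct
constituents of $\rl(\Pi)$, the non-zero $\alpha^K$ are pairwise non-isomorphic
simple Hecke modules of finite dimension. So some
$h\in\zlb[K\backslash G/K]$ acts by $1$ on $\pi^K$ and by $0$ on the others.
The characteristic polynomial of $h$ on $\Pi^K$ has a root congruent to $1$.
Let $v$ be an eigenvector for this root.

The module $\Lambda=\zlb[G]v$ is a lattice. Indeed, $\Pi$ has a model over a
finite extension $L$ of $\mathbb Q_\ell$ containing a stable free
$\mathcal O_L$-lattice \cite[II.4.7]{Vi}. After enlarging $L$ and scaling $v$,
this lattice contains $v$. Its submodule $\mathcal O_L[G]v$ is then free, and
spans the model by irreducibility.

Now $V=\Lambda\otimes\flb$ is generated by a vector fixed by $K$ and by $h$, so
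every irreducible quotient of $V$ is isomorphic to $\pi$. Any indecomposable
summand of $V$ in which $\pi'$ occurs therefore has $\pi$ as a quotient.
\end{proof}

\section{The case of the residual group}\label{secfin}

Let $k/k_0$ be an extension of finite fields of characteristic $p$, of degree
$c$, and put $q_0=|k_0|$. Fix $r\geqslant1$ and set
\[
\GB=\GL_r(k),\qquad \Gamma=\GB\rtimes\langle\varpi\rangle,\qquad
\Gamma_i=\GB\rtimes\langle\varpi^i\rangle,
\]
where $\varpi$ has infinite order and acts through a generator of
$\Gal(k/k_0)$. Let $\nu$ be the character of $\Gamma/\GB$ with
$\nu(\varpi)=q_0^{-r}$. An irreducible representation $\xi$ of $\Gamma$ is
\emph{cuspidal} if the constituents of its restriction to $\GB$ are. For such a
$\xi$, put
\[
O(\xi)=
\begin{cases}
\{\xi\nu^j: j\in\ZZ\}&\text{if $\ell$ divides $|k|^r-1$,}\\
\{\xi\}&\text{otherwise.}
\end{cases}
\]
This section proves the following result.

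\begin{prop}\label{finite}
Let $\xi$ be a cuspidal representation of $\Gamma$.
\begin{enumerate}
\item There is a cuspidal $\ell$-adic representation $\delta$ of $\Gamma$, with
finite image, such that $O(\xi)$ is the set of constituents of $\rl(\delta)$.
\item If $\xi'$ is cuspidal and there is a non-split extension of $\xi$ by
$\xi'$, then $\xi'\in O(\xi)$.
\end{enumerate}
\end{prop}

\subsection{}
We recall what is needed about $\GB$. The \emph{Whittaker dimension} of a
representation is the multiplicity in it of a non-degenerate character of the
upper unitriangular subgroup. It does not depend on that character, so it is
invariant under $\varpi$. As the subgroup is a $p$-group, it is additive in
exact sequences and preserved by reduction.

\begin{fact}[\cite{Gr,Ja}; see also {\cite[III.1, III.2]{Vi} and \cite{MSf}}]
\label{factfin}\leavevmode
\begin{enumerate}
\item A product of one or more cuspidal representations of groups $\GL_i(k)$,
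over $\qlb$ or $\flb$, has Whittaker dimension $1$.
\item There is a bijection $x\mapsto\tau(x)$ from the $\Gal(\bar k/k)$-orbits
in $\bar k^\times$ to the cuspidal $\ell$-adic representations of the groups
$\GL_i(k)$, with $i=[k(x):k]$. Composing $\tau(x)$ with the $p$-th power map on
matrix entries gives $\tau(x^p)$.
\item The reductions $\sigma(x)=\rl(\tau(x))$ are irreducible, and they are
exactly the cuspidal $\flb$-representations. The orbits of elements of order
prime to $\ell$ correspond bijectively to the supercuspidal ones.
\item Supercuspidal support is unique. That of $\sigma(x)$ is a multiple of
$\sigma(y)$, where $y$ is the $\ell$-regular part of $x$.
\end{enumerate}
\end{fact}

For an irreducible representation $\gamma$ of $\GB$, over either field, let
$b(\gamma)$ be the number of its $\Gal(k/k_0)$-conjugates. We use the same
notation for any $\GL_i(k)$. Put $f(x)=[k_0(x):k_0]$. The $f(x)$ conjugates of
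$x$ over $k_0$ fall into $(c,f(x))$ orbits over $k$. Also, by (1), $\sigma(x)$
is the only cuspidal representation with its supercuspidal support. Therefore
\begin{equation}\label{bformula}
b(\tau(x))=(c,f(x))=\frac{f(x)}{[k(x):k]},\qquad
b(\sigma(x))=(c,f(y))=\frac{f(y)}{[k(y):k]}.
\end{equation}

\subsection{}\label{clifford}
Since $\Gamma/\GB\simeq\ZZ$, Clifford theory takes a simple form. An
irreducible representation $\gamma$ of $\GB$ extends to its stabilizer
$\Gamma_{b(\gamma)}$. Inducing these extensions gives all the irreducible
representations of $\Gamma$ lying over $\gamma$. They are twists of one another
by characters $\chi$ of $\Gamma/\GB$, and $\chi$ fixes them if and only if
$\chi^{b(\gamma)}=1$.

Let $X_i$ be the group of $\flb$-characters $\chi$ of $\Gamma/\GB$ with
$\chi^i=1$. Note that $X_{i\ell}=X_i$. Until the end of the section, $\xi$ is a
cuspidal representation of $\Gamma$, lying over a cuspidal representation
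$\sigma$ of $\GB$.

\begin{lemm}\label{orbit}
Let $\delta$ be an irreducible $\ell$-adic representation of $\Gamma$, with
finite image, whose reduction contains $\xi$. If $\delta$ lies over $\gamma$,
the set of cuspidal constituents of $\rl(\delta)$ is $\xi X_{b(\gamma)}$.
\end{lemm}

\begin{proof}
After conjugating $\gamma$, we may assume that $\sigma$ occurs in
$\rl(\gamma)$. As $\gamma$ embeds in a product of cuspidal representations, its
Whittaker dimension is at most $1$. So $\sigma$ occurs once in $\rl(\gamma)$
and is its only cuspidal constituent. In particular $b(\sigma)$ divides
$b(\gamma)$.

Write $\delta=\Ind_{\Gamma_{b(\gamma)}}^\Gamma\gamma^+$, with $\gamma^+$
extending $\gamma$. Exactly one constituent of $\rl(\gamma^+)$ lies over a
cuspidal representation of $\GB$, and it extends $\sigma$. Since
$\flb^{\,\times}$ is divisible, it extends further to a representation
$\sigma^+$ of $\Gamma_{b(\sigma)}$. Inducing it from $\Gamma_{b(\gamma)}$ to
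$\Gamma_{b(\sigma)}$ gives the constituents $\sigma^+\chi$ with
$\chi\in X_{b(\gamma)}$. These induce irreducibly to $\Gamma$. So the cuspidal
constituents of $\rl(\delta)$ form one $X_{b(\gamma)}$-orbit.
\end{proof}

\subsection{}
The next lemma is the only computation in the proof.

\begin{lemm}\label{count}
There is a cuspidal $\ell$-adic representation $\tau$ of $\GB$ with
$\rl(\tau)=\sigma$ such that:
\begin{enumerate}
\item $X_{b(\gamma)}\subseteq X_{b(\tau)}$ for every irreducible $\ell$-adic
$\gamma$ whose reduction contains $\sigma$;
\item $\xi X_{b(\tau)}=O(\xi)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\sigma=\sigma(x)$, and let $y$ be the $\ell$-regular part of $x$. If
$\ell$ divides $|k|^r-1$, we arrange that $x\neq y$: should $x$ equal $y$, we
multiply it by an element of order $\ell$ of $k(x)^\times$, which changes
neither $k(x)$ nor $\sigma(x)$. Put $\tau=\tau(x)$.

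Let $\gamma$ be as in (1), and embed it in
$\tau(x_1)\times\dots\times\tau(x_t)$. By Fact \ref{factfin}(4), we may assume
that each $x_i$ has $\ell$-regular part $y$. Since $\rl(\gamma)$ contains
$\sigma$, the representation $\gamma$ is the unique constituent of this product
of non-zero Whittaker dimension. Hence $b(\gamma)$ divides the least common
multiple of the $b(\tau(x_i))$.

Suppose that $\ell$ does not divide $|k|^r-1$. Elements of degree $r$ over $k$
are then $\ell$-regular. So $x=y$ and $\sigma$ is supercuspidal, whence $t=1$
and $x_1=y$. Thus $b(\gamma)=b(\tau)=b(\sigma)$, and both assertions follow.

Suppose that $\ell$ divides $|k|^r-1$. Put $Q=q_0^{f(y)}$, and let $\epsilon$
be its order mod $\ell$. If $\zeta\neq1$ has $\ell$-power order, then
$f(y\zeta)/f(y)$ is the order of $Q$ modulo the order of $\zeta$, which is
$\epsilon$ times a power of $\ell$. So $f(x)=f(y)\epsilon\ell^u$ for some
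$u\geqslant0$, and each $f(x_i)$ divides $f(x)\ell^v$ for large $v$. By
\eqref{bformula}, $b(\gamma)$ divides $b(\tau)\ell^v$. This proves (1).

For (2), put $b=b(\sigma)$, $a=b(\tau)/b$ and $j=[k(x):k(y)]$. By
\eqref{bformula},
\[
rb=jf(y),\qquad rab=f(x),\qquad\text{so that}\qquad ja=\epsilon\ell^u.
\]
The order of $\nu(\varpi)^b=Q^{-j}$ is therefore the prime-to-$\ell$ part of
$a$, that is, $\nu^b$ generates $X_a$. The class of $\xi\chi$ depends only on
$\chi^b$, and $\chi\mapsto\chi^b$ maps both $X_{ab}$ and $\nu^{\ZZ}$ onto
$X_a$. Hence $\xi X_{ab}=\xi\nu^{\ZZ}$.
\end{proof}

\subsection{}
We now prove Proposition \ref{finite}. Let $\tau$ be given by Lemma
\ref{count}.

For (1), choose an irreducible representation $\delta$ of the finite group
$\Gamma/\langle\varpi^c\rangle$ lying over $\tau$. All the constituents of
$\rl(\delta)$ lie over $\sigma$. After twisting $\delta$ by a character of
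finite order, one of them is $\xi$. By Lemmas \ref{orbit} and \ref{count}, they
form the set $O(\xi)$.

For (2), let $W$ be the extension. As $\Gamma$ is finitely generated and $\flb$
is a union of finite fields, $\Gamma$ acts on $W$ through a finite quotient
$\overline\Gamma$. Being non-split, $W$ is a quotient of the projective cover
$P_\xi$ of $\xi$ over $\flb[\overline\Gamma]$. Brauer reciprocity
\cite[\S15.4]{Se} gives
\[
0\neq[P_\xi:\xi']=\sum_\delta\,[\rl(\delta):\xi]\,[\rl(\delta):\xi'],
\]
where $\delta$ runs over the irreducible $\ell$-adic representations of
$\overline\Gamma$. So some $\rl(\delta)$ contains $\xi$ and $\xi'$. This
$\delta$ lies over a $\gamma$ whose reduction contains $\sigma$, and the two
lemmas give $\xi'\in\xi X_{b(\gamma)}\subseteq\xi X_{b(\tau)}=O(\xi)$. \qed

\section{The cuspidal case}\label{seccusp}

For a cuspidal representation $\pi$ of $G$, put
$O(\pi)=\{\pi\nu^j:j\in\ZZ\}$ if $\ell$ divides $q(\pi)-1$, and
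$O(\pi)=\{\pi\}$ otherwise. We transfer Proposition \ref{finite} to $G$, in all
levels at once.

\begin{prop}\label{cusp}
Let $\pi$ be a cuspidal representation of $G$.
\begin{enumerate}
\item There is an integral cuspidal $\ell$-adic representation $\mu$ of $G$
such that $O(\pi)$ is the set of constituents of $\rl(\mu)$.
\item If $\pi'$ is cuspidal and there is a non-split extension of $\pi$ by
$\pi'$, then $\pi'\in O(\pi)$.
\end{enumerate}
\end{prop}

\subsection{}\label{types}
The construction of cuspidal representations by types \cite{MSt} attaches the
following data to $\pi$.
\begin{itemize}
\item A field extension $E$ of $F$ in $\mathrm M_m(D)$, with centralizer
$\mathrm M_r(D')$ for a central division $E$-algebra $D'$. Let $k_0\subseteq k$
be the residue fields of $E$ and $D'$, put $c=[k:k_0]$, and let $\varpi$ be a
uniformizer of $D'$.
\item A compact open subgroup $J\supseteq\GL_r(\mathcal O_{D'})$ and an open
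normal pro-$p$ subgroup $J^1$ of $J$, both normalized by $\varpi$. The
inclusion identifies $\GL_r(k)$ with $J/J^1$. Thus, if
$\mathbf J=J\langle\varpi\rangle$, the quotient $\mathbf J/J^1$ is the group
$\Gamma$ of Section \ref{secfin}.
\item An $\ell$-adic representation $\tilde\kappa$ of $J$ normalized by
$\varpi$ (a $\beta$-extension). Its reduction $\kappa$ is irreducible on $J^1$,
and $\Hom_{J^1}(\kappa,\pi)\neq0$.
\end{itemize}
In level zero one takes $E=F$, $J=\GL_m(\mathcal O_D)$ and $\tilde\kappa=1$.

\begin{fact}[{\cite[Sections 2, 3, 5]{MSt}, \cite[Section 5, \S6.1]{MSc}}]
\label{facttypes}\leavevmode
\begin{enumerate}
\item Let $\sigma$ be a cuspidal representation of $\GL_r(k)$. Each extension
of $\kappa\otimes\sigma$ to $J\langle\varpi^{b(\sigma)}\rangle$ induces
compactly to a cuspidal representation of $G$. The same holds over $\qlb$, with
$\tilde\kappa$ in place of $\kappa$.
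\item Every cuspidal $\pi'$ with $\Hom_{J^1}(\kappa,\pi')\neq0$ arises in this
way from some $\sigma$.
\item If $\pi'$ arises from $\sigma$, then $\Hom_{J^1}(\kappa,\pi')$ is the
direct sum of the $b(\sigma)$ conjugates of $\sigma$, and $\pi'$ is
supercuspidal if and only if $\sigma$ is.
\end{enumerate}
\end{fact}

If $\pi$ arises from $\sigma$, its invariants are $q(\pi)=|k|^r$ and
$s(\pi)=c/b(\sigma)$. They do not depend on the choices made, and are unchanged
by unramified twists.

\subsection{}\label{functors}
Since $\mathbf J/J\simeq\ZZ$, we can extend $\tilde\kappa$ to $\mathbf J$.
Twist the extension so that a uniformizer of $F$ acts trivially. It then has
finite image, and its reduction extends $\kappa$. Keeping the same names for
these extensions, define functors between representations of $\Gamma$ and of
$G$ by
\[
\II(W)=\ind_{\mathbf J}^G(\kappa\otimes W),\qquad
\KK(V)=\Hom_{J^1}(\kappa,V).
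\]
They are exact, because $J^1$ is an open pro-$p$ subgroup. Frobenius
reciprocity gives
\begin{equation}\label{adj}
\Hom_G(\II(W),V)=\Hom_\Gamma(W,\KK(V)).
\end{equation}
The reduced norm of $\varpi\in\mathrm M_r(D')$ has valuation $r$ in $E$, so the
character $\nu$ of $G$ takes the value $q_0^{-r}$ at $\varpi$. Both functors
therefore commute with twisting by $\nu$. Define $\tilde\II$ in the same way
from $\tilde\kappa$.

Let $\xi$ be a cuspidal representation of $\Gamma$. By \S\ref{clifford}, Fact
\ref{facttypes}(1) and transitivity of induction, $\II(\xi)$ is cuspidal, and
likewise for $\tilde\II$. The unit $\xi\to\KK\II(\xi)$ is non-zero, hence is an
isomorphism by the dimension count of Fact \ref{facttypes}(3). By Fact
\ref{facttypes}(2), every cuspidal $\pi'$ with $\KK(\pi')\neq0$ is of the form
$\II(\xi')$ with $\xi'$ cuspidal.

\begin{proof}[Proof of Proposition \ref{cusp}]
Write $\pi=\II(\xi)$, so that $O(\pi)=\II(O(\xi))$. For (1), take
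$\mu=\tilde\II(\delta)$ with $\delta$ as in Proposition \ref{finite}(1).
Inducing a lattice of $\tilde\kappa\otimes\delta$ shows that $\mu$ is integral
and that $\rl(\mu)=\II(\rl(\delta))$.

For (2), let $0\to\pi'\to V\to\pi\to0$ be non-split. The exact sequence
\[
0\to\KK(\pi')\to\KK(V)\to\xi\to0
\]
is non-split too, since by \eqref{adj} a section $\xi\to\KK(V)$ would give a
section $\pi\to V$. In particular $\KK(\pi')\neq0$. So $\pi'=\II(\xi')$ with
$\xi'=\KK(\pi')$ cuspidal, and $\xi'\in O(\xi)$ by Proposition \ref{finite}(2).
\end{proof}

\subsection{}
It remains to express the condition on $q(\pi)$ in terms of supports.

\begin{lemm}\label{cycles}
The cycle of a supercuspidal representation $\rho$ has length equal to the
order of $q(\rho)$ mod $\ell$. For a cuspidal representation $\pi$, the prime
$\ell$ divides $q(\pi)-1$ if and only if $\scusp(\pi)$ is a multiple of a
cycle. In particular, every member of $O(\pi)$ is linked to $\pi$.
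\end{lemm}

\begin{proof}
Let $\pi=\II(\xi)$ with $\xi$ lying over $\sigma$. By \S\ref{clifford}, the
character $\nu^{s(\pi)i}$ fixes $\pi$ if and only if
$\nu(\varpi)^{s(\pi)b(\sigma)i}=q(\pi)^{-i}$ equals $1$. This proves the first
assertion, and the second when $\pi$ is supercuspidal. If $\pi$ is not
supercuspidal, both conditions hold. Indeed, $\sigma=\sigma(x)$ is not
supercuspidal, so $\ell$ divides the order of $x$ and hence $|k|^r-1$; and
$\scusp(\pi)$ is a multiple of a cycle by Fact \ref{factsc}(2).
\end{proof}

\section{The general case}\label{secgen}

\subsection{}
We first show that the linkage classes decompose the category.

\begin{prop}\label{split}
Every $V$ in $\rep(G)$ is the direct sum of the $V(B)$, where $B$ runs over the
linkage classes.
\end{prop}

\begin{proof}
We argue by induction on $m$. By Lemma \ref{devissage}, it suffices to split
any exact sequence
\[
0\to\pi\to V\to\pi'\to0
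\]
in which $\pi$ and $\pi'$ are irreducible and not linked. If both are cuspidal,
as is the case when $m=1$, this follows from Proposition \ref{cusp}(2) and
Lemma \ref{cycles}.

For the other cases we use a criterion which only requires that
$\scusp(\pi)\neq\scusp(\pi')$: \emph{the sequence splits if $\pi_P$ is a
non-zero direct summand of $V_P$ for some maximal proper parabolic subgroup
$P$.} Indeed, a projection $V_P\to\pi_P$ gives by adjunction a map
$V\to i_P(\pi_P)$ which is non-zero on $\pi$. By \eqref{geom}, all constituents
of the target have support $\scusp(\pi)$, so $\pi'$ is not one of them. The
kernel is therefore a complement to $\pi$.

Suppose that $\pi$ is cuspidal and $\pi'$ is not. In the dual sequence
$0\to\pi'^\vee\to V^\vee\to\pi^\vee\to0$ we have
$(\pi'^\vee)_P=(V^\vee)_P\neq0$ for some maximal $P$, and the two supports are
still distinct. So the dual sequence splits, and hence so does the original
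one.

Suppose finally that $\pi$ is not cuspidal. Choose $P$, with Levi factor
$G_{m_1}\times G_{m_2}$, such that $\pi_P\neq0$, and put $Y=V_P$. This space is
the union of the $Y^K$, for $K$ an open pro-$p$ subgroup of $G_{m_2}$, and each
$Y^K$ has finite length over $G_{m_1}$. By induction, $Y$ decomposes according
to the linkage classes of $G_{m_1}$. The summands are canonical, so they are
stable under $G_{m_2}$. Repeating the argument for $G_{m_2}$, we obtain
\[
Y=\bigoplus_{B_1,B_2}Y(B_1,B_2),
\]
where the constituents $\alpha_1\otimes\alpha_2$ of $Y(B_1,B_2)$ satisfy
$\alpha_i\in B_i$. By \S\ref{additive}, the linkage class of
$\scusp(\alpha_1)+\scusp(\alpha_2)$ depends only on $(B_1,B_2)$. Let $Y'$ be
the sum of the summands for which it is the class of $\scusp(\pi)$. By
\eqref{geom}, the maps $\pi_P\to Y/Y'$ and $Y'\to\pi'_P$ are zero. So
$\pi_P=Y'$, and the criterion applies.
\end{proof}

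\subsection{}
We now connect the members of a linkage class.

\begin{lemm}\label{products}
Let $\pi_i$ be a cuspidal representation of $G_{m_i}$, with
$m_1+\dots+m_t=m$. There is an integral irreducible $\ell$-adic representation
of $G$ whose reduction contains every constituent of every product
$\pi'_1\times\dots\times\pi'_t$ with $\pi'_i\in O(\pi_i)$.
\end{lemm}

\begin{proof}
Choose $\mu_i$ for $\pi_i$ as in Proposition \ref{cusp}(1). The product
$\mu_1\chi_1\times\dots\times\mu_t\chi_t$ is irreducible for $(\chi_i)$ in a
non-empty Zariski open subset of the torus of unramified $\ell$-adic
characters; this is generic irreducibility in characteristic zero (see for
instance \cite[Section 7]{MSc}). The integral tuples with trivial reduction are
Zariski dense, so one of them lies in this open set. It gives the required
representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
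Proposition \ref{split} gives the direct sum decomposition. Together with Lemma
\ref{lattice}, it shows that adjacent representations are linked.

Conversely, let $\pi$ and $\pi'$ have the two supports \eqref{linked}. By Fact
\ref{factsc}(2), each $C_i$ is the support of a cuspidal representation
$\pi_i$, and $\pi_i\nu^{j_i}\in O(\pi_i)$ by Lemma \ref{cycles}. Apply Lemma
\ref{products} to $\pi_1,\dots,\pi_w$ and the terms of $\mathfrak t$. It yields
adjacent representations $\alpha,\alpha'$ with $\scusp(\alpha)=\scusp(\pi)$ and
$\scusp(\alpha')=\scusp(\pi')$. The same lemma, applied to supercuspidal
representations, shows that representations with equal supports are adjacent.
Thus consecutive terms of the sequence $\pi,\alpha,\alpha',\pi'$ are adjacent,
and adjacency generates linkage.

Finally, in any decomposition of $\rep(G,B)$ as a direct sum of two categories,
an indecomposable object lies in one summand, together with its constituents.
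By Lemma \ref{lattice} and the previous paragraph, all of $B$ lies in one
summand, and the other is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compare}]
By Lemma \ref{cycles}, $B_0(\pi)$ is obtained by twisting only the cycles of
length $1$. If all longer cycles in $\scusp(\pi)$ are $\nu$-invariant, it is
therefore the whole linkage class. It then contains every representation
adjacent to $\pi$. Conversely, its members are adjacent to $\pi$, by Lemma
\ref{products} applied to the terms of $\scusp(\pi)$.

Suppose instead that $\scusp(\pi)$ contains a cycle $C$ of length $>1$ with
$C\nu\neq C$. A representation with support $\scusp(\pi)-C+C\nu$ is linked to
$\pi$. It is not in $B_0(\pi)$, because each term of $C$ has the same
multiplicity in the supports of all members of $B_0(\pi)$.
\end{proof}

\section{An example}\label{secex}

Take $F=\mathbb Q_2$ and $\ell=5$. Let $D$ be the quaternion division algebra
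over $F$, and $G=\GL_2(D)$.

\subsection{}
We check, without using Theorem \ref{main}, that the sets $B_0(\pi)$ do not
decompose $\rep(G)$. In level zero, $\GB=\GL_2(\mathbb F_4)$. The action on the
five points of $\mathbb P^1(\mathbb F_4)$ maps $\Gamma$ onto the symmetric
group $S_5$, and $\GB$ onto $A_5$. As $\nu(\varpi)=1/4=-1$ in $\mathbb F_5$,
the character $\nu$ of $\Gamma$ is the sign character.

The permutation representation of $S_5$ reduces mod $5$ to $1+\xi+1$. Here
$\xi$ has dimension $3$, is self-dual, has determinant $\nu$ and is irreducible
on $A_5$. Let $\delta$ be the exterior square of the standard $\ell$-adic
representation of dimension $4$. It is irreducible, and its restriction to
$\GB$ is the sum of two cuspidal representations of dimension $3$. Its
reduction is $\xi+\wedge^2\xi=\xi+\xi\nu$. So, with $\pi=\II(\xi)$, the
cuspidal representation $\tilde\II(\delta)$ reduces to $\pi+\pi\nu$. By Lemma
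\ref{lattice}, $\pi$ and $\pi\nu$ are constituents of one indecomposable
representation.

The restriction of $\xi$ to $\GB$ has supercuspidal support $1+1$. Hence $\pi$
is not supercuspidal, and is a constituent of some $\rho_1\times\rho_2$. Taking
$J^1$-invariants shows that $\rho_1$ and $\rho_2$ are unramified characters of
$D^\times$. Then $q(\rho_i)-1=3$ is prime to $5$, so every member of $B_0(\pi)$
has support $\rho_1+\rho_2$. But $\nu$ has order $4$ on $D^\times$, so
$\rho_1\nu+\rho_2\nu\neq\rho_1+\rho_2$. Thus $\pi\nu\notin B_0(\pi)$.

This contradicts Propositions 3.23 and 4.1 and Th\'eor\`eme 6.2 of \cite{DS}.
The cause is that $5$ divides $q(\pi)-1=15$ without dividing $q(\rho_i)-1$. The
arguments of \cite[Sections 4, 5]{DS} lead to a condition on $q(\pi)$, as in
Proposition \ref{cusp}(2), whereas $B_0(\pi)$ is defined by a condition on the
$q(\rho_i)$.

\subsection{}
Adjacency is not transitive for this group. The trivial character of $G$ has
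support $\nu^{-1}+\nu$, which is a cycle, so it is linked to the character
$\nu$ of $G$. Suppose that both occurred in $\rl(\Pi)$, with $\Pi$ irreducible.
An Iwahori subgroup has pro-order prime to $5$, so it would fix a non-zero
vector of $\Pi$. Then $\Pi$ would embed in an unramified principal series
\cite[Proposition 2.6]{Ca}. Consequently $\Pi^{J^1}$ would embed in the twist
of the permutation representation of $S_5$ by a character $\chi$ of
$\Gamma/\GB$, necessarily integral. That twist reduces to
$\bar\chi+\xi\bar\chi+\bar\chi$, which cannot contain both $1$ and $\nu$. So
the word ``generated'' cannot be removed from Theorem \ref{main}.

\end{document}
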